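\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathfrak p}
\newcommand{\B}{\mathfrak B}
\newcommand{\bq}{\mathbf q}
\newcommand{\prs}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{Which multiple Dirichlet series are rational functions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chinta and Mohler showed that a sum of $n$th order $L$-functions over
$\F_q(t)$ is a rational function, given by one formula for all $q$. We
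determine which of Sawin's general multiple Dirichlet series behave in
this way: a connected series in at least two variables is rational of
bounded degree if and only if its root system is finite. When the Weyl
groupoid is infinite we prove, for each single $q$, that the series has
no meromorphic continuation to the whole space. We deduce a
corresponding obstruction over number fields.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, a prime power $q\equiv1\pmod{2n}$ and a character $\chi$
of $\F_q^\times$ of order $n$. Write $\prs fg=\chi_g(f)$ for the
resulting power residue symbol on $\F_q[t]$, and put
$\zeta=e^{2\pi i/n}$. To each symmetric $r\times r$ matrix $M$ of
integers mod $n$, Sawin \cite{Sa} attaches a multiple Dirichlet series
and a $\p$-part,
\[
Z(x;q)=\sum_{f_1,\dots,f_r\text{ monic}}a(f_1,\dots,f_r)\prod_i
x_i^{\deg f_i},\qquad
H(x;q)=\sum_{d\in\N^r}a(t^{d_1},\dots,t^{d_r})x^d .
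\]
Here $x_i=q^{-s_i}$ and $\N=\{0,1,\dots\}$. When $f_1\cdots f_r$ is
squarefree,
\[
a(f_1,\dots,f_r)=\prod_i\prs{f_i'}{f_i}^{M_{ii}}
\prod_{i<j}\prs{f_i}{f_j}^{M_{ij}} .
\]
The diagonal factors account for Gauss sums and for the M\"obius
function. The purpose of this paper is to decide for which $M$ these
series are rational functions.

The model is the series of Friedberg, Hoffstein and Lieman \cite{FHL},
where $r=2$, $M_{12}=1$ and $M_{11}=M_{22}=0$. Chinta and Mohler
\cite{CM} found that in this case
\[
Z(x,y;q)=\frac{1-q^2xy}{(1-qx)(1-qy)(1-q^{n+1}x^ny^n)},
\]
and noticed that a substitution inverting $q$ carries $H$ to $Z$. This
correspondence has since become the axiom that determines the
coefficients for all $M$ \cite{DP,Wh,Sa}. Sawin and Whitehead \cite{SW}
related the functional equations to Heckenberger's Weyl groupoids. They
proved that $Z$ is rational when the groupoid is finite and each of its
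reflections is of Dirichlet or Kubota type.

Our concern is the converse. Bump, Friedberg and Hoffstein \cite{BFH}
observed that the group of functional equations becomes infinite for
quadratic twists of $GL(4)$. Since then it has been expected that
infinite groups prevent continuation to all of $\C^r$; see also
\cite{DGH}. For some quadratic series of affine type one can see the
obstruction in the explicit results of \cite{BD,Wh}. For general $M$,
the functional equations of \cite{SW} cover only some reflections, and
a variable may have no reflection at all. The proofs below use no
functional equation of $Z$.

To state the results we need some notation. For $d,d'\in\Z^r$ let
\[
\langle d,d'\rangle=\sum_{i\le j}M_{ij}d_id'_j,\qquad
(d,d')=\langle d,d'\rangle+\langle d',d\rangle,\qquad
\bq(d,d')=(-1)^{\sum d_id_i'}\zeta^{\langle d,d'\rangle}.
\]
A basis $\Pi$ of $\Z^r$ has a diagram. The vertex $\alpha\in\Pi$ has
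label $\bq(\alpha,\alpha)$, and distinct vertices $\alpha,\beta$ are
joined by an edge with label $\zeta^{(\alpha,\beta)}$ unless this
number is $1$. Suppose that the label of $\alpha$ has order $N>1$. The
\emph{reflection} at $\alpha$ replaces $\alpha$ by $-\alpha$ and every
other $\beta\in\Pi$ by $\beta+m\alpha$. Here $m\ge0$ is the least
integer for which $m=N-1$ or
$\bq(\alpha,\alpha)^m\zeta^{(\alpha,\beta)}=1$. A \emph{chamber} is an
unordered basis obtained from the standard basis $e_1,\dots,e_r$ by
successive reflections. We say that $M$ is of
\begin{itemize}
\item \emph{finite type} if there are finitely many chambers and no
vertex of a chamber has label $1$;
\item \emph{infinite type} if there are infinitely many chambers;
\item \emph{M\"obius type} otherwise.
\end{itemize}
The diagrams of finite type can be read off from Heckenberger's
classification \cite{He2}. A vertex with label $1$ is a variable
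weighted by the M\"obius function. For example, the series completing
$\sum_m L(s,\chi_m)^{-1}|m|^{-w}$ for $n=2$ is of M\"obius type.

The first main theorem concerns a single field.

\begin{theorem}\label{thm:fixed}
If $M$ is of finite type, then $Z(x;q)$ and $H(x;q)$ are rational
functions. If $M$ is of infinite type, then neither is rational, and
neither has a meromorphic continuation to all
$(s_1,\dots,s_r)\in\C^r$.
\end{theorem}

This is proved in Sections \ref{sec:inv}--\ref{sec:inf}.

The second main theorem covers the M\"obius type as well. The series of
a disconnected diagram is the product of the series of its components,
so we consider connected diagrams. Over $\F_{q^e}$ we use the character
$\chi$ composed with the norm.

\begin{theorem}\label{thm:uniform}
Suppose that $r\ge2$ and that the diagram of $M$ is connected. Then $M$
is of finite type if and only if the series $Z(x;q^e)$, $e\ge1$, are
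rational functions whose numerators and denominators have bounded
degree.
\end{theorem}

This is proved in Section \ref{sec:mob}.

For sums of $L$-functions the answer is a short list. Let $k\ge l\ge0$
and $k\ge1$. Let $Z_{k,l}$ be the series whose matrix, indexed by
$0,\dots,k+l$, has $M_{0j}=M_{j0}$ equal to $1$ for $1\le j\le k$ and
to $-1$ for $j>k$, with all other entries zero. Its terms with $m=f_0$
squarefree are
\[
L(s_1,\chi_m)\cdots L(s_k,\chi_m)\,
L(s_{k+1},\bar\chi_m)\cdots L(s_{k+l},\bar\chi_m)\,|m|^{-s_0}.
\]

\begin{corollary}\label{cor:moments}
The series $Z_{k,l}$ is rational if $k=1$, if $n=3$ and $(k,l)=(2,0)$,
or if $n=2$ and $k+l\le3$. In every other case it has no meromorphic
continuation to $\C^{k+l+1}$, for any $q$.
\end{corollary}

Thus, in this family, the cases treated in \cite{FHL,Di,BrFH,DGH} are
the only ones that continue to the whole space. Since Theorem
\ref{thm:fixed} applies to $\p$-parts, it also has consequences over
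number fields, including $\Q$. A series of infinite type with these
$\p$-parts cannot continue to $\C^r$ together with its twists. This is
Theorem \ref{thm:nf}.

We end the introduction with some remarks on the method and its limits.
The $\p$-part belongs to a finite matrix of twisted $\p$-parts. We show
that the inverse matrix records composition multiplicities of perverse
sheaves, so that its coefficients are free of cancellation between Weil
numbers. The idea is borrowed from Kazhdan--Lusztig theory, in the form
given to it for quantum groups in \cite{BFS}. The link with Nichols
algebras is due to Kapranov and Schechtman \cite{KS}, and was applied
to these series in \cite{SW}. For the M\"obius type we differentiate
the Chinta--Mohler correspondence at $q=1$, which gives an analogue of
Jantzen's sum formula.

For the M\"obius type we do not prove irrationality at an individual
$q$. We also do not determine the largest domain to which a series of
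infinite type continues; see \cite{PW} for that problem. All our
statements concern Sawin's choice of $\p$-parts.

\section{The series and their $\p$-parts}

In this section we recall the properties of the coefficients and
compute their value ``at $q=1$.''

A Weil number of weight $w\in\Z$ is an algebraic number all of whose
conjugates have absolute value $q^{w/2}$. Let $R$ be the integral group
ring of the group of Weil numbers, with basis elements $[\xi]$. Define
ring homomorphisms on $R$ by
\[
\ev_e[\xi]=\xi^e,\quad \psi_m[\xi]=[\xi^m],\quad
[\xi]^\vee=[1/\bar\xi],\quad \mathrm w[\xi]=v^{\text{weight of }\xi},
\quad \varepsilon[\xi]=1,
\]
where $v$ is an indeterminate. An element of $R\otimes\C$ is determined
by its images under the $\ev_e$, $e\ge1$. Put $|d|=\sum d_i$ and
$\rho(d)=\sum M_{ii}d_i$. We call $d$ \emph{resonant} if
$\langle d,d\rangle\equiv\rho(d)\pmod n$. This depends only on $d$ mod
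$n$.

Let $\mathbb A^d$ be the space of tuples $f$ of monic polynomials of
degrees $d_i$, and let
\[
F_d=\prod_i\Res(f_i',f_i)^{M_{ii}}\prod_{i<j}\Res(f_i,f_j)^{M_{ij}}.
\]
By \cite{Sa}, the function $(-1)^{|d|}a(f)$ is the trace function of
the intermediate extension to $\mathbb A^d$ of the shifted Kummer sheaf
$\mathcal L_\chi(F_d)[|d|]$. Moreover there are elements $h_d\in R$,
with $h_0=h_{e_i}=1$, for which the following hold over every
$\F_{q^e}$.
\begin{enumerate}
\item[(A1)] If $f_1\cdots f_r$ and $g_1\cdots g_r$ are coprime, then
\[
a(fg)=a(f)a(g)\prod_{i\le j}\prs{f_i}{g_j}^{M_{ij}}
\prs{g_i}{f_j}^{M_{ij}}.
\]
\item[(A2)] For $\pi$ prime,
$a(\pi^d)=\prs{\pi'}{\pi}^{\rho(d)}\ev_{e\deg\pi}(h_d)$.
\item[(A3)] We have $\sum_{\deg f=d}a(f)=\ev_e(c_d)$, where
$c_d=[q]^{|d|}h_d^\vee$.
\item[(A4)] If $|d|\ge2$, all weights in $h_d$ are less than $|d|-1$.
\end{enumerate}
These properties determine the coefficients uniquely
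\cite[Theorem 1.1]{Sa}; see also \cite[\S1.2]{SW}. Since $\chi(-1)=1$,
the reciprocity law has no sign.

Multiplying all roots by $c$ multiplies $F_d$ by
$c^{\langle d,d\rangle-\rho(d)}$ and fixes the point $t^d$. Hence
\begin{equation}\label{eq:res}
h_d=0\quad\text{unless $d$ is resonant.}
\end{equation}

We next sort the tuples in (A3) by their distinct roots
$z_1,\dots,z_k$. Let $\gamma_i\in\N^r\setminus\{0\}$ be the vector of
multiplicities of $z_i$, and let $\sigma\in S_k$ be the permutation
induced by Frobenius. By (A1), (A2) and \eqref{eq:res},
\[
a(f)=\chi(\Phi_\gamma(z))\prod_{C}\ev_e\psi_{\#C}(h_{\gamma_C}),\qquad
\Phi_\gamma(z)=\prod_{i\ne j}(z_i-z_j)^{\langle\gamma_i,\gamma_j\rangle}.
\]
Here $C$ runs over the cycles of $\sigma$, and $\gamma_C$ is the common
value of the $\gamma_i$ on $C$. The function $\Phi_\gamma$ is
translation invariant and homogeneous of degree
\[
\delta(\gamma)=\langle d,d\rangle-\sum_i\langle\gamma_i,\gamma_i\rangle .
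\]

For $k\ge2$ the affine group acts freely on ordered $k$-tuples of
distinct points, with quotient $\mathcal M_{0,k+1}$. If
$n\nmid\delta(\gamma)$, the sum of $\chi(\Phi_\gamma(z))$ vanishes, and
we put $T(\sigma,\gamma)=0$. Otherwise $\mathcal L_\chi(\Phi_\gamma)$
descends to a $\sigma$-equivariant sheaf $\mathcal L$ on
$\mathcal M_{0,k+1}$. We then let $T(\sigma,\gamma)\in R\otimes\C$ be
the element whose image under $\ev_e$ is the alternating trace of the
$e$th power of Frobenius, twisted by $\sigma$, on
$H_c^*(\mathcal M_{0,k+1},\mathcal L)$. The trace formula and Lang's
theorem give, for $d\ne0$,
\begin{equation}\label{eq:rec}
c_d-[q]h_d=[q]([q]-1)W_d,\qquad
W_d=\sum_{k\ge2}\frac1{k!}\sum_{\sigma\in S_k}\sum_\gamma
T(\sigma,\gamma)\prod_C\psi_{\#C}(h_{\gamma_C}).
\end{equation}
The inner sum is over $\sigma$-invariant $\gamma$ with
$\sum\gamma_i=d$.

If $|d|\ge2$, the weights in $[q]h_d$ are below $|d|+1$ and those in
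$c_d$ are above $|d|+1$. So \eqref{eq:rec} determines both elements
recursively. The eigenvalues of Frobenius in $T(\sigma,\gamma)$ are
algebraic integers \cite{De}. By induction, so are the Weil numbers in
$h_d$ and $c_d$. In particular their weights are nonnegative. By
uniqueness, every automorphism of $\C$ fixing $\zeta$ fixes the $a(f)$.
Therefore
\begin{equation}\label{eq:int}
Z(x;q),\ H(x;q)\in\Z[\zeta][[x_1,\dots,x_r]].
\end{equation}

Let $\B$ be the Nichols algebra of diagonal type with braiding matrix
$\bq(e_i,e_j)$; see \cite{He1}. It is an $\N^r$-graded algebra with one
generator in each degree $e_i$. Put
\[
E(x)=\sum_d(\dim\B_d)x^d,\qquad
P(x)=\sum_dP_dx^d,\quad P_d=\varepsilon(h_d).
\]

\begin{proposition}\label{prop:euler}
We have $P(x)=1/E(-x)$.
\end{proposition}

\begin{proof}
The cover $y^n=\Phi_\gamma$ and the compactification
$\overline{\mathcal M}_{0,k+1}$ are defined over $\Z[\zeta,1/n]$,
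together with the action of $\sigma$. The boundary has relative normal
crossings and the cover is tame. Hence the trace of $\sigma$ on each
weight-graded piece of $H_c^*(\mathcal M_{0,k+1},\mathcal L)$ is the
same in all fibers, including the complex one. Each pair $(q,\chi)$
comes from a homomorphism $\Z[\zeta]\to\F_q$. By induction on
\eqref{eq:rec}, the polynomial $\mathrm w(h_d)$ is therefore
independent of $(q,\chi)$. Taking the characteristic large in terms of
$d$, we see from \cite[\S6.1]{BBD} that $(-1)^{|d|}P_d$ is the Euler
characteristic of the stalk at $t^d$ of the corresponding complex
perverse sheaf.

The complex local system has monodromy $\zeta^{M_{ii}}$ when two roots
of $f_i$ are exchanged, and $\zeta^{M_{ij}}$ when a root of $f_i$ goes
around a root of $f_j$. It is thus the local system of our braiding,
twisted by the sign character. By \cite[\S3.3]{KS} (see also
\cite[\S6]{SW}), the stalk of its intermediate extension is computed by
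the degree $d$ part of the bar complex of $\B$, with $\B_+^{\otimes k}$
in cohomological degree $-k$. Its Euler characteristic is the
coefficient of $x^d$ in $\sum_k(-1)^k(E-1)^k=1/E$.
\end{proof}

For example, if $M=(0)$ then $h_d=1$, the generator of $\B$ has square
zero, and $E=1+x$.

\section{Inversion of the $\p$-parts}\label{sec:inv}

For $\mu\in\N^r$, enlarge $M$ to a matrix $M^\mu$ by adding an index
$0$, with $M^\mu_{00}=0$ and $M^\mu_{0j}=(\mu,e_j)$. For $\nu\ge\mu$
in the coordinatewise order, define
\[
H_{\mu\nu}=h_{(1,\nu-\mu)}(M^\mu)\in R,
\]
and put $H_{\mu\nu}=0$ otherwise. This matrix is unitriangular, so it
has an inverse $(D_{\mu\nu})$. Both matrices are unchanged when the
same element of $n\N^r$ is added to both indices. If $\mu\in n\N^r$,
the new variable plays no role and $H_{\mu\nu}=h_{\nu-\mu}$.

\begin{proposition}\label{prop:D}
\begin{enumerate}
\item[(a)] The element $(-1)^{|\nu-\mu|}D_{\mu\nu}$ is a sum of basis
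elements $[\xi]$, with weights between $0$ and $|\nu-\mu|$. Let
$m_{\mu\nu}\ge0$ be their number, counted with multiplicity.
\item[(b)] There are power series $U_\nu(x)$, with nonnegative integer
coefficients and constant term $1$, such that $U_\nu=1$ for
$\nu\in n\N^r$ and
\begin{equation}\label{eq:char}
\sum_\nu m_{\mu\nu}\,x^\nu U_\nu(x)=x^\mu E(x)\qquad\text{for all }\mu.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\nu$. For $\mu\le\nu$ define a function $L_\mu$ on $\mathbb A^\nu$
by
\[
L_\mu(t^\mu g)=a(t,g_1,\dots,g_r;M^\mu),
\]
and let it be zero on tuples not divisible by $t^\mu$. Let $N_\mu$
agree with $L_\mu$ where $\prod g_j(0)\ne0$, and be zero elsewhere. If
$\prod g_j(0)\ne0$ and $\kappa\ge\mu$, then (A1) gives
\[
L_\mu(t^\kappa g)=\ev_e(H_{\mu\kappa})\,a(g;M)
\prod_j\chi(g_j(0))^{(\kappa,e_j)}
=\ev_e(H_{\mu\kappa})\,N_\kappa(t^\kappa g).
\]
So $L_\mu=\sum_\kappa H_{\mu\kappa}N_\kappa$ over every $\F_{q^e}$, and
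consequently
\begin{equation}\label{eq:K}
(-1)^{|\nu-\mu|}N_\mu=\sum_{\mu\le\kappa\le\nu}
(-1)^{|\kappa-\mu|}D_{\mu\kappa}\cdot(-1)^{|\nu-\kappa|}L_\kappa .
\end{equation}

Translation of $t$ identifies $\mathbb A^{(1,d)}$ with
$\mathbb A^1\times\mathbb A^d$ and preserves $F_{(1,d)}$. It follows
that $(-1)^{|\nu-\kappa|}L_\kappa$ is the trace function of a
geometrically simple perverse sheaf with support
$t^\kappa\mathbb A^{\nu-\kappa}$. These supports are distinct. The left
side of \eqref{eq:K} is also the trace function of a perverse sheaf,
because extension by zero along an affine open immersion preserves
perversity \cite[4.1.3]{BBD}.

Trace functions over all $\F_{q^e}$ determine classes in the
Grothendieck group \cite[1.1.2]{La}, and the simple perverse sheaves
are a basis of this group. So \eqref{eq:K} lists the composition
factors of a perverse sheaf. The coefficient of each $[\xi]$ in
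$(-1)^{|\nu-\mu|}D_{\mu\nu}$ is therefore a multiplicity, and is
nonnegative. The bounds on the weights hold for $H_{\mu\nu}$ by (A4),
and they pass to the inverse matrix. This proves (a).

The algebra $\B$ is a Hopf retract of the Nichols algebra of $M^\mu$.
As a graded space, the latter is then the tensor product of $\B$ with
the space of coinvariants. Its Hilbert series has the form
\[
E(x)\bigl(1+x_0U_\mu(x)+O(x_0^2)\bigr),
\]
where $U_\mu$ has nonnegative integer coefficients and constant term
$1$. Apply Proposition \ref{prop:euler} to $M^\mu$ and take the
coefficient of $x_0$. We obtain
\[
\sum_\nu(-1)^{|\nu-\mu|}\varepsilon(H_{\mu\nu})x^\nu
=x^\mu U_\mu(x)/E(x).
\]
For $\mu\in n\N^r$ the left side is $x^\mu/E(x)$, so $U_\mu=1$.
Inverting the matrix gives \eqref{eq:char}.
\end{proof}

By periodicity, the two matrices fold into mutually inverse
$n^r\times n^r$ matrices $\mathbf H(x)$ and $\mathbf D(x)$ over
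$R[[x]]$, indexed by $(\Z/n\Z)^r$. For instance,
\[
\mathbf D(x)_{ab}=\sum_{\nu\equiv b}D_{\mu\nu}x^{\nu-\mu}
\qquad\text{for any }\mu\equiv a.
\]
The series $\sum h_dx^d$ is the sum of the entries in row $0$ of
$\mathbf H$. Equation \eqref{eq:char} shows that
\begin{equation}\label{eq:bound}
m_{\mu\nu}\le\dim\B_{\nu-\mu}\le r^{|\nu-\mu|}.
\end{equation}

\begin{proposition}\label{prop:rat}
The series $Z(x;q)$, $H(x;q)$ and their Galois conjugates converge near
$x=0$. If $\B$ is finite dimensional, with top degree $T$, then
$Z(x;q^e)$ and $H(x;q^e)$ are quotients of polynomials of degree at
most $n^rT$.
\end{proposition}

\begin{proof}
Apply $\ev_1$ or $\ev_1\circ\vee$ to $\mathbf D$, followed by any
automorphism of $\C$. By \eqref{eq:bound} and the bound on the weights,
the result converges near $0$. It is the identity matrix at $0$, so its
inverse also converges near $0$. If $\B$ is finite dimensional, then
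\eqref{eq:bound} shows that the entries of $\mathbf D$ are polynomials
of degree at most $T$. Now use Cramer's rule and (A3).
\end{proof}

\section{Chambers}\label{sec:cham}

For a chamber $\Pi$, let $E_\Pi$ be the Hilbert series of the Nichols
algebra with braiding matrix $(\bq(\alpha,\beta))_{\alpha,\beta\in\Pi}$,
where the generators are given the degrees $\alpha\in\Pi$. It is a
power series in the monomials $x^\alpha$, beginning with
$1+\sum_{\alpha\in\Pi}x^\alpha$.

Let $\Pi'$ be the reflection of $\Pi$ at a vertex $\alpha$ whose label
has order $N>1$. Heckenberger shows \cite[Proposition 1 and its
proof]{He1} that reflection is an involution, and that
\begin{equation}\label{eq:refl}
E_\Pi=K\sum_{j=0}^{N-1}x^{j\alpha},\qquad
E_{\Pi'}=K\sum_{j=0}^{N-1}x^{-j\alpha}
\end{equation}
with the same series $K$, supported in $\N\Pi\cap\N\Pi'$. Hence there
are vectors $\gamma_\Pi$ such that
\begin{equation}\label{eq:vertex}
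E=x^{\gamma_\Pi}E_\Pi,\qquad \gamma_{\Pi'}=\gamma_\Pi+(N-1)\alpha .
\end{equation}
The cone spanned by $\supp E-\gamma_\Pi$ is the cone on $\Pi$. So
distinct chambers have distinct $\gamma_\Pi$.

\begin{proposition}\label{prop:finite}
If $M$ is of finite type, then $\B$ is finite dimensional.
\end{proposition}

\begin{proof}
Choose a real linear form $\theta$ that is injective on $\Z^r$ and
positive on the $e_i$. Take the chamber $\Pi$ for which
$\theta(\gamma_\Pi)$ is largest. Every vertex of $\Pi$ can be
reflected, so \eqref{eq:vertex} shows that $\theta$ is negative on
$\Pi$. Then $\theta\le\theta(\gamma_\Pi)$ on $\supp E\subset\N^r$, and
this support is finite.
\end{proof}

Together with Proposition \ref{prop:rat}, this proves the first
assertion of Theorem \ref{thm:fixed} and one direction of Theorem
\ref{thm:uniform}. The next proposition reduces Corollary
\ref{cor:moments} to Theorem \ref{thm:fixed}.

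\begin{proposition}
The matrix of $Z_{k,l}$ is of finite type in the cases listed in
Corollary \ref{cor:moments}, and of infinite type in all other cases.
\end{proposition}

\begin{proof}
The diagram is a star with all vertex labels $-1$, with $k$ edges
labeled $\zeta$ and $l$ edges labeled $\zeta^{-1}$. The listed cases
appear in \cite{He2}. For the others, it is enough to find a subdiagram
of some chamber that has infinitely many chambers.

A reflection at $\alpha$ preserves all labels if
$\bq(\alpha,\alpha)^m\zeta^{(\alpha,\beta)}=1$ for each $\beta$ and its
integer $m$. If this holds at every vertex, the reflections generate
the Weyl group of the Cartan matrix with off-diagonal entries $-m$.
This applies to the star itself when $n=2$. It contains the affine
diagram $D_4^{(1)}$ if $k+l\ge4$.

Let $n\ge3$ and reflect at the center. The first $k$ legs now have
label $\zeta$, and any two are joined by an edge labeled $\zeta^2$. So
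$m=n-2$ between any two of them. Their Weyl group is infinite if
$n\ge4$ and $k\ge2$, or if $n=3$ and $k\ge3$.

It remains to treat $n=3$ and $(k,l)=(2,1)$. Reflect at the first two
legs. We get a star with a center $c$ labeled $-\zeta^2$, legs
$b_1,b_2,b_3$ labeled $-1$, and all edges labeled $\zeta^{-1}$. Put
$\delta_i=c+b_i$. Reflect at the first leg, then at the center, and
then at the first leg again. The successive bases are
\begin{gather*}
(\delta_1;\,-b_1,\,b_2,\,b_3),\qquad
(-\delta_1;\,2\delta_1-b_1,\,b_2+\delta_1,\,b_3+\delta_1),\\
(c;\,b_1-2\delta_1,\,b_2+\delta_1,\,b_3+\delta_1).
\end{gather*}
The middle reflection preserves labels, so the last basis has the same
labels as $(c;b_1,b_2,b_3)$. The operation replaces
$(\delta_1,\delta_2,\delta_3)$ by
$(-\delta_1,\delta_2+\delta_1,\delta_3+\delta_1)$. With its analogues
for the other two legs, it generates the infinite Weyl group of
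$A_2^{(1)}$.
\end{proof}

\section{Series of infinite type}\label{sec:inf}

Throughout this section $M$ is of infinite type. A sum of many Weil
numbers may vanish at a particular $q$, so we look for entries of $D$
that consist of a single Weil number.

\begin{proposition}\label{prop:irr}
For every ring homomorphism $\phi:R\to\C$, the series
$\sum\phi(h_d)x^d$ is not rational.
\end{proposition}

\begin{proof}
Suppose that it equals $A/Q$, with nonzero polynomials
$A=\sum A_\mu x^\mu$ and $Q=\sum Q_\nu x^\nu$. Multiplying both by
translates of $Q$ by $n$th roots of unity, we may assume that
$\supp Q\subset n\N^r$. Then $A_\mu=\sum_\nu Q_\nu\phi(H_{\nu\mu})$,
and so
\begin{equation}\label{eq:AD}
\sum_\mu A_\mu\,\phi(D_{\mu\nu})=Q_\nu\qquad\text{for all }\nu .
\end{equation}

Let $\Pi$ be any chamber. Choose a real linear form $\theta$ that is
injective on $\Z^r$ and negative on $\Pi$. By \eqref{eq:vertex}, the
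maximum of $\theta$ on $\supp E$ is attained at $\gamma_\Pi$, and the
coefficient of $E$ there is $1$. Let $\mu$ be the point of $\supp A$ at
which $\theta$ is largest. Compare the coefficients of
$x^{\mu+\gamma_\Pi}$ in \eqref{eq:char}. Since all terms are
nonnegative, there is a $\nu$ with
\[
m_{\mu\nu}=1,\qquad \mu+\gamma_\Pi\in\nu+\supp U_\nu .
\]

Suppose that $\mu'\in\supp A$ and $D_{\mu'\nu}\ne0$. Then
$m_{\mu'\nu}>0$, and \eqref{eq:char} for $\mu'$ gives
$\mu+\gamma_\Pi\in\mu'+\supp E$. Hence $\theta(\mu)\le\theta(\mu')$,
which forces $\mu'=\mu$. So \eqref{eq:AD} has just one term, and
\[
Q_\nu=\pm A_\mu\,\phi([\xi])
\]
for some Weil number $\xi$. This is nonzero because $[\xi]$ is a unit.
Therefore $\nu\in n\N^r$, so that $U_\nu=1$ and $\gamma_\Pi=\nu-\mu$.
Every $\gamma_\Pi$ thus lies in the finite set $\supp Q-\supp A$. But
there are infinitely many of these vectors.
\end{proof}

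Taking $\phi=\ev_1$ and $\phi=\ev_1\circ\vee$, we see that $H(x;q)$ and
$Z(x;q)$ are not rational. By \eqref{eq:int} and Proposition
\ref{prop:rat}, the following version of Borel's theorem \cite{Bo}
completes the proof of Theorem \ref{thm:fixed}.

\begin{proposition}\label{prop:borel}
Let $Y\in\Z[\zeta][[x_1,\dots,x_r]]$, and suppose that all conjugates
of $Y$ converge near $0$. If $Y(q^{-s_1},\dots,q^{-s_r})$ continues
meromorphically to $\C^r$, then $Y$ is rational.
\end{proposition}

\begin{proof}
The continuation is periodic, so $Y$ is meromorphic on $(\C^\times)^r$.
It is also holomorphic near the origin, which lies on every coordinate
hyperplane. By Levi's extension theorem \cite{Si}, it is meromorphic
for all $x\in\C^r$. By the solution of the second Cousin problem,
$Y=A/Q$ with $A,Q$ entire and $Q(0)=1$.

Let $Y_j,A_j,Q_j$ denote the homogeneous parts of degree $j$. Put
\[
\Delta_k=\det(Y_{i+j})_{0\le i,j\le k}\in\Z[\zeta][x].
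\]
Consider the square matrix whose columns are the coefficients of
$1,u,\dots,u^{2k}$ in
\[
Q(ux),\ \dots,\ u^{k-1}Q(ux),\quad A(ux),\ \dots,\ u^kA(ux).
\]
Division by $Q(ux)$ is a unitriangular row operation, and it shows that
the determinant is $\pm\Delta_k$. Each term of this determinant is a
product of $2k+1$ of the $A_j$ and $Q_j$, of total degree $k(k+1)$. By
Cauchy's estimates, for every $X>1$ the coefficients of $\Delta_k$ are
at most
\[
(2k+1)!\,C_X^{2k+1}X^{-k(k+1)}
\]
in absolute value. Their conjugates are at most $(k+1)!\,C^{(k+1)^2}$,
with $C$ independent of $X$. Fix $X>C^{[\Q(\zeta):\Q]}$. For large $k$
the coefficients have norm less than $1$, so $\Delta_k=0$.

By Kronecker's criterion, $Y(ux)$ is a rational function of $u$ over
$\C(x)$. So there is a nonzero polynomial in $u$ and $x$ whose product
with $Y(ux)$ is a polynomial. Take a nonzero homogeneous component of
it for the grading $\deg x_i=1$, $\deg u=-1$, and set $u=1$. This shows
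that $Y$ is rational.
\end{proof}

We now turn to a number field $F$. Let $S_0$ be a finite set of primes.
Let $a(\mathfrak f)$ be a function of polynomial growth on $r$-tuples
of integral ideals prime to $S_0$, which is nonzero whenever
$\mathfrak f_1\cdots\mathfrak f_r$ is squarefree. For a finite set
$S\supset S_0$ and finite order Hecke characters $\eta_j$ unramified
outside $S$, put
\[
Z_S(s;\eta)=\sum_{\mathfrak f\text{ prime to }S}a(\mathfrak f)
\prod_j\eta_j(\mathfrak f_j)(N\mathfrak f_j)^{-s_j}.
\]
Let $\p\notin S_0$ have norm $q\equiv1\pmod{2n}$. We say that $a$
\emph{has $\p$-part $H$} if, for all $d$ and all $\mathfrak g$ prime to
$\p$,
\begin{equation}\label{eq:nf}
a(\p^d\mathfrak g)=u^d\ev_1(h_d)\,a(\mathfrak g)
\prod_j\chi_\p(\mathfrak g_j)^{(d,e_j)} .
\end{equation}
Here $\chi_\p$ is some Hecke character of order $n$ unramified outside
$S_0\cup\{\p\}$, and $u\in(\C^\times)^r$ allows for a normalization by
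Gauss sums. This is the form that twisted multiplicativity takes when
$\p$ has a generator that is an $n$th power at the archimedean places
and at those of $S_0$. Nothing further is assumed about the other
primes.

\begin{theorem}\label{thm:nf}
Suppose that $M$ is of infinite type and that $a$ has $\p$-part $H$ for
one prime $\p$. Then some $Z_S(s;\eta)$ has no meromorphic continuation
to $\C^r$.
\end{theorem}

\begin{proof}
Suppose that they all continue. Choose $r(n-1)$ primes
$\mathfrak l\notin S_0\cup\{\p\}$, of distinct residue characteristics,
with $\chi_\p(\mathfrak l)=\zeta$. By \cite[Chapter X]{AT} there is a
finite order Hecke character $\omega$, unramified at these primes and
at $\p$, with $\omega(\p)=1$ and $\omega(\mathfrak l)=\zeta$ for each
$\mathfrak l$. Let $S$ consist of $S_0$, the primes where $\omega$
ramifies, and all primes of norm at most $X$ other than $\p$ and the
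$\mathfrak l$.

For $\kappa,\lambda\in\{0,\dots,n-1\}^r$, write
$\omega^\kappa=(\omega^{\kappa_j})_j$, and similarly for
$\chi_\p^\lambda$. Let $H_\lambda$ be the part of $H(x;q)$ in which
$(d,e_j)\equiv\lambda_j$ for all $j$. Then \eqref{eq:nf} gives the
linear system
\[
Z_S(s;\omega^\kappa)=\sum_\lambda
Z_{S\cup\{\p\}}(s;\omega^\kappa\chi_\p^\lambda)\,
H_\lambda(u_1q^{-s_1},\dots,u_rq^{-s_r}).
\]

We claim that its determinant is nonzero for large $X$. If we keep only
the tuples supported on the primes $\mathfrak l$, the matrix becomes
\[
\Bigl(\sum_{b\in(\Z/n\Z)^r}\zeta^{(\kappa+\lambda)\cdot b}\,Y_b(s)
\Bigr)_{\kappa,\lambda}.
\]
Here $Y_b$ is the Dirichlet series of $a$ over those tuples
$\mathfrak g$ for which each $\mathfrak g_j$ has $b_j$ prime factors
mod $n$, counted with multiplicity. Each $Y_b$ has a term with
$\mathfrak g_1\cdots\mathfrak g_r$ squarefree, and distinct tuples have
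distinct tuples of norms. So $Y_b\ne0$. The determinant of this matrix
is a nonzero constant times $\prod_bY_b$. The full determinant is a
Dirichlet series with the same coefficients at all indices
$(m_1,\dots,m_r)$ with $m_1\cdots m_r\le X$. The claim follows.

By Cramer's rule every $H_\lambda$ continues to $\C^r$. So does their
sum $H(x;q)$, contrary to Theorem \ref{thm:fixed}.
\end{proof}

\section{Series of M\"obius type}\label{sec:mob}

We will now finish the proof of Theorem \ref{thm:uniform}. We first
compute the derivative of the $\p$-part at $q=1$, for arbitrary $M$.
Put
\[
P(v,x)=\sum_d\mathrm w(h_d)x^d,\qquad
\log P(x)=\sum_\beta\ell_\beta x^\beta,
\]
so that $P(1,x)=P(x)$. By Proposition \ref{prop:euler},
$|\ell_\beta|\le C^{|\beta|}$ for some $C\ge1$.

For $m\ge1$ and $\gamma,\beta\in\Z^r$, let
$\Delta=(\gamma,\beta)+m\langle\beta,\beta\rangle-\rho(\beta)$. If
$n\mid m\Delta$, let $\kappa_m(\gamma,\beta)$ be the sum of
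$\omega^{m\Delta/n}$ over the primitive $m$th roots of unity $\omega$.
Otherwise put $\kappa_m(\gamma,\beta)=0$. This number depends only on
$\Delta$ mod $n$, and $|\kappa_m|\le m$. For $a\in(\Z/n\Z)^r$ define
\[
P^{(a)}(x)=\sum_{d\equiv a}P_dx^d,\qquad
G_a(x)=\sum_{m\ge1}\frac1m\sum_\beta\kappa_m(a,\beta)\,\ell_\beta\,
x^{m\beta}.
\]

\begin{proposition}\label{prop:sum}
We have
\begin{equation}\label{eq:sum}
\sum_ix_i\frac{\partial P}{\partial x_i}(x)
-\frac{\partial P}{\partial v}(1,x)=\sum_aP^{(a)}(x)\,G_a(x).
\end{equation}
\end{proposition}

\begin{proof}
Apply $\mathrm w$ to \eqref{eq:rec} and differentiate at $v=1$, using
$\mathrm w(c_d)(v)=v^{2|d|}\mathrm w(h_d)(1/v)$. This gives
$\varepsilon(W_d)=(|d|-1)P_d-\mathrm w(h_d)'(1)$. So the left side of
\eqref{eq:sum} is
\[
P-1+\sum_{d\ne0}\varepsilon(W_d)x^d .
\]

As in Proposition \ref{prop:euler}, the number
$\varepsilon(T(\sigma,\gamma))$ is a Lefschetz number that may be
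computed over $\C$. Since $\sigma$ has finite order, it is a sum over
the components of the fixed locus. Each component contributes its Euler
characteristic times the scalar by which $\sigma$ acts on $\mathcal L$
there.

The Euler characteristic of $\mathcal M_{0,k+1}$ is $(-1)^k(k-2)!$. By
\eqref{eq:res}, the condition $n\mid\delta(\gamma)$ says that $d$ is
resonant. So the identity permutations contribute the resonant part of
\[
\sum_{k\ge2}\frac{(-1)^k(P-1)^k}{k(k-1)}=P\log P-(P-1).
\]
After $P-1$ is added, this is the term $m=1$ on the right of
\eqref{eq:sum}.

Let $\sigma\ne1$. Represent a fixed point by a tuple $z$ with
$\sum z_i=0$. Then $\sigma z=\omega z$ for a root of unity $\omega$ of
some order $m\ge2$. Thus $\sigma$ has $j\ge1$ cycles of length $m$ and
at most one further cycle, of length one, which corresponds to a root
at the origin. There are $k!/(m^jj!)$ permutations of this shape. For
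given $\omega$, the fixed locus consists of $j$ nonzero numbers with
distinct $m$th powers, up to scaling. Its Euler characteristic is
$(-m)^{j-1}(j-1)!$. Together with $1/k!$, these factors give
$(-1)^{j-1}/(mj)$.

By homogeneity, $\sigma$ acts on $\mathcal L$ along this locus by
$\omega^{\pm\delta(\gamma)/n}$. The sign is immaterial once we sum over
$\omega$. Let $\gamma_1,\dots,\gamma_j$ be the multiplicities on the
long cycles, with sum $\beta$. Let $\gamma_0$ be the multiplicity at
the origin, which may be zero. Then
\[
\frac{\delta(\gamma)}m=(\gamma_0,\beta)+m\langle\beta,\beta\rangle
-\sum_{i=1}^j\langle\gamma_i,\gamma_i\rangle,
\]
and the last sum is congruent to $\rho(\beta)$ mod $n$ by
\eqref{eq:res}. So the sum over $\omega$ is $\kappa_m(\gamma_0,\beta)$.
Finally, the sum of $(-1)^{j-1}P_{\gamma_1}\cdots P_{\gamma_j}/j$ over
all $j$ and all decompositions of $\beta$ is $\ell_\beta$. We obtain
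the $m$th term of \eqref{eq:sum}.
\end{proof}

As a check, take $M=(0)$. Then $P(v,x)=1/(1-x)$ and $G_a=x/(1-x)$, and
both sides of \eqref{eq:sum} are $x/(1-x)^2$.

\begin{proposition}\label{prop:G}
Suppose that the $Z(x;q^e)$ are rational functions of bounded degree.
Then $P(x)$ is rational, and $G_a$ converges on the open unit polydisc
whenever $P^{(a)}\ne0$.
\end{proposition}

\begin{proof}
Let $N$ bound the degrees. Consider the condition on a polynomial $Q$
of degree at most $N$ that $Q\sum h_dx^d$ have no terms of degree above
$N$. This is a linear system over $R$ in finitely many unknowns. By
(A3), it has a nonzero solution after each specialization
$\ev_e\circ\vee$. So its maximal minors vanish in $R$.

Applying $\mathrm w$, we find a nonzero $Q\in\Q[v,x]$ such that
$Q(v,x)P(v,x)$ is a polynomial. After removing factors $v-1$, we may
assume that $Q(1,x)\ne0$. It follows that $P(x)$ and the left side of
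\eqref{eq:sum} are rational.

Fix a polydisc $\Omega$ about $0$ of radius less than $1$. Since
$|\ell_\beta|\le C^{|\beta|}$, the terms of $G_a$ with $m$ large have a
sum that is holomorphic on $\Omega$. For each remaining $m$, expand
$\kappa_m(a,\cdot)$ in characters of $(\Z/n\Z)^r$. The $m$th term
becomes a linear combination of the functions
$\log P(\eta_1x_1^m,\dots,\eta_rx_r^m)$, with $\eta_i^n=1$. Hence
\[
G_a=\sum_jc_{aj}\log p_j+(\text{a function holomorphic on }\Omega),
\]
for finitely many distinct irreducible polynomials $p_j$ with
$p_j(0)=1$.

If $p_j$ has no zero in $\Omega$, then $\log p_j$ is holomorphic there.
Otherwise, continue \eqref{eq:sum} along a loop in $\Omega$ that winds
once around $p_j=0$ and around none of the other hypersurfaces. The
left side is unchanged, so $\sum_ac_{aj}P^{(a)}=0$. The nonzero
$P^{(a)}$ have disjoint supports. Therefore $c_{aj}=0$ whenever
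$P^{(a)}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The finite and infinite types have been dealt with. Suppose that $M$ is
of M\"obius type and that the $Z(x;q^e)$ are rational of bounded
degree. Choose a chamber $\Pi$ with a vertex $\alpha$ of label $1$. A
reflection is an involution that alters only one component of a
diagram, so the diagram of $\Pi$ is connected. Let $\beta\in\Pi$ be a
neighbor of $\alpha$.

By Proposition \ref{prop:G}, the series $E$ is rational. By
\eqref{eq:vertex} so is $E_\Pi$, and $1/E_\Pi=x^{\gamma_\Pi}/E$ as
rational functions. The expansion of $1/E_\Pi$ contains the terms $1$
and $-x^\beta$. The part of a rational function with exponents in a
given class mod $n$ is obtained by averaging over roots of unity, so it
does not depend on which expansion is used. Hence, for $a=-\gamma_\Pi$
mod $n$, both $P^{(a)}$ and $P^{(a+\beta)}$ are nonzero. By
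\eqref{eq:res}, the classes $a$ and $a+\beta$ are resonant. Therefore
\begin{equation}\label{eq:kappa}
\kappa_1(a,\nu)=1\qquad\text{for }\nu\equiv\beta\pmod n .
\end{equation}

Put $y=x^\alpha$ and $z=x^\beta$. Let $J(y,z)$ be the rational function
obtained from $E_\Pi$ by setting the other variables equal to zero. It
is the Hilbert series of the Nichols subalgebra on the two generators
$X_\alpha,X_\beta$. Write
\[
\log J=\sum_{k,d}\lambda_{kd}\,y^kz^d,\qquad
\Lambda_d(y)=\sum_{n\mid k}\lambda_{kd}\,y^k .
\]
For fixed $d$ the $\lambda_{kd}$ grow polynomially in $k$, because the
coefficients of $J$ are at most $\binom{k+d}d$. Since $\alpha$ has
label $1$ and is joined to $\beta$, all the elements $X_\alpha^k$ and
$(\operatorname{ad}X_\alpha)^kX_\beta$ are nonzero, and the products
$((\operatorname{ad}X_\alpha)^iX_\beta)X_\alpha^j$ are a basis in
$z$-degree one \cite{He1}. So $J=(1-y)^{-1}+z(1-y)^{-2}+\cdots$, and
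\begin{equation}\label{eq:L1}
\Lambda_1(y)=\frac1{1-y^n}.
\end{equation}

Let $N_0$ be the sum of the degrees of the numerator and the
denominator of $J$. For all but finitely many $y_0\in(0,1)$, and for
each $\eta$ with $\eta^n=1$, the function $J(\eta y_0,z)/J(\eta y_0,0)$
is a product of at most $N_0$ factors $(1-uz)^{\pm1}$. Taking
logarithms and averaging over $\eta$, we get
\begin{equation}\label{eq:power}
d\,\Lambda_d(y_0)=\sum_jb_ju_j^d\quad(d\ge1),\qquad\sum_j|b_j|\le N_0 .
\end{equation}
By \eqref{eq:L1} we can fix such a $y_0$ with $\Lambda_1(y_0)>2N_0$.
Then fix $\tau\in(1,2)$ with $\tau y_0<1$.

We now bound $\Lambda_d(y_0)$ along an arithmetic progression. Let $X$
be a large integer and $N=n\cdot X!$. Consider $\nu=k\alpha+d\beta$,
with $n\mid k$ and $d\equiv1\pmod N$. By \eqref{eq:refl}, each
reflection changes the coefficients of the logarithm of the Hilbert
series by a bounded amount. Hence
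\[
|\lambda_{kd}|\le|\ell_\nu|+O(1),
\]
where $\ell_\nu=0$ if $\nu\notin\N^r$. By \eqref{eq:kappa}, the
coefficient of $x^\nu$ in $G_a$ is
\[
\ell_\nu+\sum_{m\ge2,\ m\mid\nu}\frac1m\,\kappa_m(a,\nu/m)\,\ell_{\nu/m}.
\]
This coefficient is $O(\tau^{k+d})$, by Proposition \ref{prop:G} and
because $|\nu|=O(k+d)$. The vectors $\alpha,\beta$ belong to a basis of
$\Z^r$, so every $m$ in the sum divides $d$, and therefore exceeds $X$.
The sum is thus at most $d\,C^{|\nu|/X}$, which is $O(\tau^{k+d})$ if
$X$ is large enough. We conclude that $\lambda_{kd}=O(\tau^{k+d})$.
Summing over $k$ gives
\[
d\,\Lambda_d(y_0)=O(2^d)\qquad\text{for }d\equiv1\pmod N .
\]

By \eqref{eq:power}, it follows that
$\sum_{|u_j|>2}b_ju_j^{1+Ni}=O(2^{Ni})$ for $i\ge0$. The generating
function
\[
\sum_{|u_j|>2}\frac{b_ju_j}{1-u_j^Nw}
\]
is then holomorphic for $|w|<2^{-N}$. This disc contains all its
possible poles, and the function vanishes at infinity. So it is
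identically zero, and in particular $\sum_{|u_j|>2}b_ju_j=0$. Now
\eqref{eq:power} with $d=1$ gives $|\Lambda_1(y_0)|\le2N_0$. This
contradicts the choice of $y_0$.
\end{proof}

\end{document}
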